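\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\def\divv{\operatorname{div}}
\def\osc{\operatorname*{osc}}
\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\omt}{\omega_{\min}^{t}}
\newcommand{\Reg}{\mathcal{O}}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}

\begin{document}

\title{Global in time solution to the $k$--$\ep$ model of turbulence with equal Prandtl numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a global in time solution to the $k$--$\ep$ model of turbulence in a three dimensional periodic domain, for initial data of any size. We assume that $k$ and $\ep$ have the same diffusion coefficient, as in the RNG version of the model. The solution is regular, and $k$ and $\ep$ are positive, outside a closed set of parabolic dimension at most three. We solve a truncated problem and remove the truncation of the eddy viscosity by comparison with ordinary differential equations. We then pass to the limit by means of local estimates which are uniform along the approximation.
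\end{abstract}

\noindent Keywords: $k$--$\ep$ model of turbulence, RNG model, global in time solution, partial regularity, positivity.

\section{Introduction}

We start with a description of the model. Then we review what is known about it and explain why the theory of Kolmogorov's model does not carry over.

Averaging the Navier--Stokes equations gives a system for the mean velocity $v$ which contains the unknown Reynolds stress. Eddy viscosity models replace the traceless part of this stress by $2\mu D(v)$, where $D(v)$ is the symmetric gradient. In the $k$--$\ep$ model (see \cite{LS}, \cite{MP}) the eddy viscosity $\mu$ is computed from the turbulent kinetic energy $k$ and its dissipation rate $\ep$. With
\begin{equation}\label{mu}
\mu=c_{\mu}\frac{k^{2}}{\ep},\qquad S=\sqrt{2}\,|D(v)|,
\end{equation}
the two additional equations are
\begin{align*}
\partial_{t}k+\divv(kv)-\divv\Big(\big(\nu+\frac{\mu}{\sigma_{k}}\big)\nabla k\Big)&=\mu S^{2}-\ep,\\
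\partial_{t}\ep+\divv(\ep v)-\divv\Big(\big(\nu+\frac{\mu}{\sigma_{\ep}}\big)\nabla \ep\Big)&=c_{1}c_{\mu}kS^{2}-c_{2}\frac{\ep^{2}}{k}.
\end{align*}
Here $\nu$ is the molecular viscosity and $\sigma_{k}$, $\sigma_{\ep}$ are the turbulent Prandtl numbers. Launder and Spalding \cite{LS} take $c_{1}=1.44$, $c_{2}=1.92$, $\sigma_{k}=1$, $\sigma_{\ep}=1.3$. The other classical version is the RNG model \cite{RNG}, in which $\sigma_{k}=\sigma_{\ep}\approx 0.72$ and
\begin{equation}\label{rng}
c_{2}=1.68,\qquad c_{1}=c_{1}(\eta)=1.42-\frac{\eta(1-\eta/4.38)}{1+0.012\,\eta^{3}},\qquad \eta=\frac{Sk}{\ep}.
\end{equation}

Although these equations are used routinely in engineering, their existence theory is limited. Mathiaud \cite{Mat} obtained local in time smooth solutions in a periodic domain. For a compressible variant with constant diffusion coefficients there are local strong solutions \cite{YQ} and global solutions for small data \cite{BiG}. Other results concern modified or stationary systems \cite{LM}, \cite{GO}, one-equation models \cite{Ol}, or the one dimensional problem without mean flow \cite{BDK}, \cite{Hul}. To our knowledge, global existence for large data has remained open for the coupled system, for every choice of the Prandtl numbers.

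Much more is known about Kolmogorov's two-equation model, whose second unknown is the frequency $\om=\ep/k$. Global weak solutions were constructed by Bul\'{\i}\v{c}ek and M\'alek \cite{BuM} and by Mielke and Naumann \cite{MiNa}. Local regular solutions were constructed by Kosewski and Kubica \cite{KK} (see also \cite{CFS}). In \cite{KK} the coefficients are truncated at time dependent levels given by ordinary differential equations. The equations are then tested with positive and negative parts, as in \cite{MiNa}, to show that the truncation is never active. This idea is our starting point. That the ratio of $k$ and $\ep$ is a good variable for the maximum principle is known from \cite{LM}, \cite{MP}.

In Kolmogorov's model the method bounds $\om$ from both sides and $k$ from below. In the $k$--$\ep$ model only the lower bound for $\om$ is uniform along the approximation. Thus nothing seems to prevent $k$ from vanishing, and the energy estimates control neither $kS^{2}$ nor $\ep^{2}/k$ in $L^{1}$. We therefore use the remaining bound differently. It implies that $\mu$ is a subsolution of a parabolic equation whose source is at most a multiple of the viscous dissipation. We compare $\mu$ with a constant level in each of a sequence of shrinking cylinders, and we adjust the level from one cylinder to the next. This gives uniform regularity of the approximate solutions away from a small set. Positivity of $k$ is proved last, with another time dependent barrier.

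Several tools are borrowed. The scheme of partial regularity is that of \cite{CKN}, \cite{Lin}, and the estimates for equations with $L^{1}$ data follow \cite{BG}. The alternative that a subsolution is either almost constant or has a smaller supremum in a smaller set is familiar from quasilinear systems, see \cite{Caf}. The positivity argument is related to the strong maximum principle of V\'azquez \cite{Vaz}.

\section{Notation and main result}

Let $\Om=\prod_{i=1}^{3}(0,L_{i})$. All functions are periodic, so we identify $\Om$ with a torus, and we write $\Om^{T}=\Om\times(0,T)$. With $\mu$ and $S$ given by (\ref{mu}) and $\kappa(\mu)=\kappa_{0}+\kappa_{1}\mu$, we study the system
\begin{gather}
\partial_{t}v+\divv(v\otimes v)-2\divv\big((\nu+\mu)D(v)\big)=-\nabla p,\qquad \divv v=0,\label{a}\\
\partial_{t}k+\divv(kv)-\divv(\kappa(\mu)\nabla k)=\mu S^{2}-\ep,\label{b}\\
\partial_{t}\ep+\divv(\ep v)-\divv(\kappa(\mu)\nabla \ep)=c_{1}\Big(\frac{Sk}{\ep}\Big)c_{\mu}kS^{2}-c_{2}\frac{\ep^{2}}{k}.\label{c}
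\end{gather}
The constants $\nu,\kappa_{0},\kappa_{1},c_{\mu}$ are positive. The function $c_{1}$ is smooth and bounded on $[0,\infty)$, and for some $\eta_{0}\geq0$
\begin{equation}\label{coef}
1<c_{2}\leq2,\qquad c_{1}\geq0,\qquad c_{1}(\eta)\geq1\ \mbox{ for }\ \eta\geq\eta_{0}.
\end{equation}
These conditions hold for (\ref{rng}) with $\eta_{0}=4.38$. They also allow every constant $c_{1}\geq1$. The initial data satisfy
\begin{equation}\label{data}
v_{0},k_{0},\ep_{0}\in H^{3}(\Om),\qquad \divv v_{0}=0,\qquad \min k_{0}>0,\qquad \min\ep_{0}>0.
\end{equation}
They determine a unique strong solution on a maximal interval $[0,T^{*})$, see the appendix. We set $\om_{\min}=\min(\ep_{0}/k_{0})$ and
\[
\beta=c_{2}-1,\quad \beta_{1}=\beta+c_{\mu}\eta_{0}^{2},\quad c_{*}=c_{\mu}\sup c_{1},\quad
\omt=\frac{\om_{\min}}{1+\beta_{1}\om_{\min}t}.
\]

For $z=(x,t)$ let $Q_{r}=Q_{r}(z)=B_{r}(x)\times(t-r^{2},t)$, where always $r\leq\min\{1,L_{i}/2\}$. We denote by $(u)_{r}$ the mean of $u$ over $Q_{r}$, and by $[u]_{r}$ its time dependent mean over $B_{r}$. We put $\|u\|_{s,r}=((|u|^{s})_{r})^{1/s}$ and $u_{\pm}=\max\{\pm u,0\}$. H\"older continuity and Hausdorff measures in space-time refer to the parabolic distance. For a set $\Sigma$ we write $\Sigma_{t}=\{x:(x,t)\in\Sigma\}$.

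\begin{theorem}\label{main}
Assume (\ref{coef}) and (\ref{data}). Then there exist a closed set $\Sigma\subset\Om\times[T^{*},\infty)$ and functions $(v,p,k,\ep)$ on $\Om\times[0,\infty)$, equal to the strong solution for $t<T^{*}$, with the following properties.
\begin{enumerate}
\item[(i)] The parabolic Hausdorff dimension of $\Sigma$ is at most three, and $\Sigma_{t}$ has Lebesgue measure zero for every $t$.
\item[(ii)] Outside $\Sigma$ the functions $v,\nabla v,k,\ep$ are locally H\"older continuous, $\nabla k$ and $\nabla\ep$ are locally square integrable,
\[
k>0,\qquad \ep\geq\omt k,
\]
and (\ref{a})--(\ref{c}) hold in the sense of distributions.
\item[(iii)] For every $T>0$ we have $v\in L^{\infty}(0,T;L^{2})\cap L^{2}(0,T;H^{1})$, $k\in L^{\infty}(0,T;L^{1})$, $\mu\in L^{s}(\Om^{T})$ for $s<\frac83$ and $p\in L^{s}(\Om^{T})$ for $s<\frac{16}{11}$. The functions $\ep$, $\mu S^{2}$, $kv$, $\kappa(\mu)\nabla k$ belong to $L^{1}(\Om^{T})$. In the whole of $\Om\times(0,\infty)$, in the sense of distributions, (\ref{a}) holds and
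\begin{gather*}
\partial_{t}\frac{|v|^{2}}{2}+\divv\Big(\big(\frac{|v|^{2}}{2}+p\big)v-2(\nu+\mu)D(v)v\Big)=-(\nu+\mu)S^{2}-\mathfrak{e},\\
\partial_{t}k+\divv(kv)-\divv(\kappa(\mu)\nabla k)=\mu S^{2}-\ep+\mathfrak{m},
\end{gather*}
where $\mathfrak{e}\geq0$ and $\mathfrak{m}\leq\mathfrak{e}$ are Radon measures supported in $\Sigma$.
\end{enumerate}
\end{theorem}

For comparison, space-time has parabolic dimension five. We do not know whether $\Sigma$ can be nonempty or whether the solution is unique after $T^{*}$, and (\ref{c}) is asserted only outside $\Sigma$. The equality of the two diffusion coefficients is essential for our proof, so the Launder--Spalding choice $\sigma_{k}\neq\sigma_{\ep}$ is not covered.

The next section is arranged as follows. In Lemmas~\ref{trunc} and~\ref{energy} we construct approximate solutions and derive global estimates. Lemmas~\ref{step} and~\ref{epsreg} give a local regularity criterion, and Lemma~\ref{size} shows that it fails only on a small set. In Lemma~\ref{pos} we prove positivity, and then we pass to the limit.

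\section{Proof of the main result}

We may assume that $T^{*}<\infty$. Fix $\Psi\in C_{c}^{\infty}(\rr^{3})$ with $\Psi(\xi)=\frac12|\xi|^{2}$ for $|\xi|\leq1$, and put
\[
\Psi_{n}(\xi)=n^{2}\Psi(\xi/n),\qquad G_{n}(\xi)=\nabla\Psi_{n}(\xi)\otimes\xi,\qquad S_{n}=\min\{S,n\}.
\]
A similar truncation of convection is used in \cite{BuM}. The function $G_{n}$ is bounded and equals $\xi\otimes\xi$ for $|\xi|\leq n$. If $\divv v=0$ and $c\in\rr^{3}$, then $(v-c)\cdot\divv G_{n}(v)=\divv J_{n}(v,c)$, where
\[
J_{n}(v,c)=\big[\Psi_{n}(c)-\Psi_{n}(v)-\nabla\Psi_{n}(v)\cdot(c-v)\big]v.
\]
Since $\nabla^{2}\Psi_{n}$ is bounded independently of $n$,
\begin{equation}\label{G}
|G_{n}(v)-G_{n}(c)|\leq C(|v|+|c|)|v-c|,\qquad |J_{n}(v,c)|\leq C|v||v-c|^{2}.
\end{equation}
Let $\om=\ep/k$ and $Lu=\partial_{t}u+v\cdot\nabla u-\divv(\kappa(\mu)\nabla u)$. The approximate problem is
\begin{gather}
\partial_{t}v+\divv G_{n}(v)-2\divv\big((\nu+\mu)D(v)\big)=-\nabla p,\qquad\divv v=0,\label{an}\\
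Lk=\mu S_{n}^{2}-\ep,\qquad L\ep=c_{1}(S_{n}/\om)c_{\mu}kS_{n}^{2}-c_{2}\ep^{2}/k.\label{bn}
\end{gather}
We shall often write (\ref{bn}) in the equivalent form
\begin{equation}\label{lin}
Lk=gk,\qquad L\ep=g\ep+Rk,
\end{equation}
where $g=c_{\mu}S_{n}^{2}/\om-\om$ and $R=c_{\mu}(c_{1}(S_{n}/\om)-1)S_{n}^{2}-\beta\om^{2}$. By (\ref{coef}),
\begin{equation}\label{R}
-\beta_{1}\om^{2}\leq R\leq c_{*}S_{n}^{2}-\beta\om^{2}.
\end{equation}
For large $n$ we choose $T_{n}<T^{*}$, with $T_{n}\to T^{*}$, such that the strong solution satisfies $|v|\leq n$ and $S\leq n$ on $[0,T_{n}]$.

\begin{lem}\label{trunc}
Problem (\ref{an})--(\ref{bn}) has a global weak solution which equals the strong solution on $[0,T_{n}]$. For each $T$, the functions $v,k,\ep$ belong to $L^{2}(0,T;H^{1})\cap H^{1}(0,T;H^{-1})$, $p\in L^{2}(\Om^{T})$, and $k,\ep$ lie between positive constants depending on $n$ and $T$. Moreover $\om\geq\omt$.
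\end{lem}

\begin{proof}
Let $\om^{n}_{\max}=\max\{\max(\ep_{0}/k_{0}),n\sqrt{c_{*}/\beta}\}$, $g_{n}(t)=c_{\mu}n^{2}/\omt+\om^{n}_{\max}$ and
\[
k_{\min}^{t}=e^{-\int_{0}^{t}g_{n}}\min k_{0},\qquad k_{\max}^{t}=e^{\int_{0}^{t}g_{n}}\max k_{0}.
\]
Denote by $\hat k$ the projection of $k$ onto $[k_{\min}^{t},k_{\max}^{t}]$, and by $\hat\om$ the projection of $\ep/\hat k$ onto $[\omt,\om^{n}_{\max}]$. In (\ref{an}) and (\ref{lin}) we replace $\mu$ by $\hat\mu=c_{\mu}\hat k/\hat\om$, and we evaluate $g$ and $R$ at $\hat\om$. Then $\hat\mu,g,R$ are continuous functions of $(t,k,\ep,D(v))$, bounded on finite time intervals, and $|g|\leq g_{n}$.

The Galerkin approximations $(v^{l},k^{l},\ep^{l})$ of this system are bounded in $L^{\infty}(0,T;L^{2})\cap L^{2}(0,T;H^{1})$. By the Aubin--Lions lemma a subsequence converges in $L^{2}(\Om^{T})$ and almost everywhere, which suffices to pass to the limit in (\ref{an}). Since $G_{n}$ and $\hat\mu$ are bounded, the limit satisfies $\partial_{t}v\in L^{2}(0,T;H^{-1})$, and hence the energy equality. Comparing it with the energy equality for $v^{l}$, we see that $\sqrt{\nu+\hat\mu^{l}}D(v^{l})$ converges strongly in $L^{2}(\Om^{T})$. So we can pass to the limit in (\ref{lin}) as well.

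Now we remove the projections. Suppose that $u\geq0$ initially and $Lu\geq gu$ on $\{u<0\}$. We test with bounded Lipschitz approximations of $-\mathbf{1}_{\{u<0\}}$, which is allowed for $u\in L^{2}H^{1}$ with $\partial_{t}u\in L^{2}H^{-1}+L^{1}$. This gives $\frac{d}{dt}\int u_{-}\leq\|g\|_{\infty}\int u_{-}$, so $u\geq0$. The argument applies to $k-k_{\min}^{t}$ and $k_{\max}^{t}-k$, hence $\hat k=k$. Next,
\begin{align*}
L(\ep-\omt k)&=g(\ep-\omt k)+\big(R+\beta_{1}(\omt)^{2}\big)k,\\
L(\om^{n}_{\max}k-\ep)&=g(\om^{n}_{\max}k-\ep)-Rk.
\end{align*}
By (\ref{R}), in each line the last term is nonnegative wherever the function on the left is negative. Therefore $\hat\om=\om$, and we have solved (\ref{an})--(\ref{bn}).

The strong solution solves (\ref{an})--(\ref{bn}) on $[0,T_{n}]$. The same argument, applied first to $\om$ and then to $k$, shows that it obeys the four bounds above. We may therefore start the construction from its value at $T_{n}$.
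\end{proof}

We normalize $p$ to have mean zero, and we omit the index $n$ unless a limit is taken. We fix $T$. From now on all constants are independent of $n$.

Since $k$ and $\ep$ are governed by the same operator, the chain rule gives
\[
f:=L\mu=(2-c_{1})\frac{c_{\mu}}{\om}\mu S_{n}^{2}-(2-c_{2})\om\mu-2\kappa(\mu)\mu|\nabla\ln\om|^{2}\in L^{1}(\Om^{T}).
\]
From $\om\geq\omt$ and (\ref{coef}) we get the inequality on which the proof rests:
\begin{equation}\label{sub}
L\mu=f\leq A\mu|D(v)|^{2}\ \mbox{ in }\Om^{T},\qquad A=4c_{\mu}/\om_{\min}^{T}.
\end{equation}

\begin{lem}\label{energy}
For every $\delta\in(0,1)$,
\begin{gather}
\sup_{t<T}\int_{\Om}(|v|^{2}+k+\mu)+\int_{\Om^{T}}\big(|\nabla v|^{2}+\mu|D(v)|^{2}+\ep+|f|\big)\leq C,\label{e1}\\
\int_{\Om^{T}}\frac{|\nabla\mu|^{2}}{(1+\mu)^{\delta}}+\frac{\kappa(\mu)|\nabla k|^{2}}{(1+k)^{1+\delta}}\leq C_{\delta}.\label{e2}
\end{gather}
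The following functions are bounded in $L^{s}(\Om^{T})$: $v$ for $s=\frac{10}{3}$, $\mu$ for $s<\frac83$, $k$ for $s<\frac53$, $\mu D(v)$ and $p$ for $s<\frac{16}{11}$, and $kv$, $\mu v$, $\kappa(\mu)\nabla k$, $\kappa(\mu)\nabla\mu$ for some $s>1$.
\end{lem}

\begin{proof}
The terms in (\ref{e1}) which contain $v$ are bounded by the energy equality and Korn's inequality. Integrating the equation for $k$, we bound $k$ and $\ep$, and then also $\mu\leq c_{\mu}k/\omt$. By (\ref{sub}), $f_{+}$ is bounded in $L^{1}$. So is $f_{-}$, because $\int_{\Om^{T}}f\geq-\int_{\Om}\mu(0)$. To get (\ref{e2}) we test the equations for $\mu$ and $k$ with $1-(1+\mu)^{-\delta}$ and $1-(1+k)^{-\delta}$.

Thus $v$ and $(1+k)^{(1-\delta)/2}$ are bounded in $L^{\infty}L^{2}\cap L^{2}H^{1}\subset L^{10/3}$, and $(1+\mu)^{1-\delta/2}$ is bounded in $L^{\infty}L^{1}\cap L^{2}H^{1}\subset L^{8/3}$. The bound for $\mu D(v)$ follows from H\"older's inequality, and that for $p$ from the Calder\'on--Zygmund estimate. The four fluxes are bounded by (\ref{e2}) and H\"older's inequality, since $\frac{3}{10}+\frac35<1$ and $\frac38+\frac35<1$.
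\end{proof}

By the Aubin--Lions--Simon lemma and a diagonal argument, we pass to a subsequence along which $v_{n},k_{n},\mu_{n}$ converge almost everywhere. They then converge strongly in $L^{s}(\Om^{T})$ for $s<\frac{10}{3},\frac53,\frac83$, respectively, and for all $T$.

We turn to local estimates. We use the exponents
\[
a=\frac{13}{4},\qquad a'=\frac{13}{9},\qquad q=\frac{13}{5}.
\]
They are smaller than $\frac{10}{3},\frac{16}{11},\frac83$, respectively, and $\frac1a+\frac1{a'}=\frac2a+\frac1q=1$, $\frac{1}{2}+\frac{1}{2q}=\frac{1}{a'}$. For $Q_{r}(z)\subset\Om^{T}$ and a level $M\geq0$ we define
\begin{gather*}
y(r)=\|v-(v)_{r}\|_{a,r}+r\|p-[p]_{r}\|_{a',r},\qquad \Lambda(r)=r\|v\|_{a,r},\\
U(r)=\|1+\mu\|_{q,r},\qquad W(r,M)=\big((\mu-M)_{+}+(\mu-M)_{+}^{q}\big)_{r},\\
E(r,M)=y(r)^{2}+\Lambda(r)^{2}+W(r,M).
\end{gather*}
We add the argument $z$ when needed. In the proofs we rescale $Q_{r}(z)$ to $Q_{1}=Q_{1}(0)$, keeping the values of $v$ and $\mu$ and multiplying $p$ by $r$ and $f$ by $r^{2}$. The only change in (\ref{an}) and (\ref{sub}) is a factor $r$ in front of the convective terms.

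In these variables put $\bar v=(v)_{1}$, and test (\ref{an}) with $(v-\bar v)\varphi^{2}$, where $\varphi$ is a cut-off function. By (\ref{G}) and the inequalities of H\"older, Korn and Sobolev,
\begin{equation}\label{cacc}
\begin{split}
\sup_{t>-(7/8)^{2}}\int_{B_{7/8}}|v-\bar v|^{2}&+\int_{Q_{7/8}}\big(|\nabla v|^{2}+\mu|D(v)|^{2}\big)+\|v-\bar v\|^{2}_{L^{10/3}(Q_{7/8})}\\
&\leq C\big(U(r)+\Lambda(r)\big)y(r)^{2}.
\end{split}
\end{equation}

\begin{lem}\label{step}
For each $M_{0}>0$ there exist $\theta,\vartheta,\gamma,E_{0}\in(0,\frac14)$ and $C_{1}\geq1$ with the following property. If $0\leq M\leq M_{0}+1$ and $E=E(r,M)\leq E_{0}$, then either
\begin{equation}\label{alt1}
E(\theta r,M+\sqrt{E})\leq\tfrac14E,
\end{equation}
or
\begin{equation}\label{alt2}
M\geq\gamma\quad\mbox{and}\quad E(\vartheta r,M-\gamma)\leq C_{1}\sqrt{E}.
\end{equation}
\end{lem}

The proof goes as follows. By (\ref{sub}), the part of $\mu$ above a slightly raised level is of higher order in $E$, see (\ref{Wdecay}). If $\mu$ is close to $M$ in most of the cylinder, then $v$ is close to a Stokes flow with constant viscosity, which gives (\ref{alt1}). Otherwise we gain nothing for $v$, but diffusion lowers the level by a fixed amount, which gives (\ref{alt2}).

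\begin{proof}
We may assume that $0<E\leq1$. Then $U(r)\leq C$, so the left-hand side of (\ref{cacc}) is at most $CE$. Let $w=(\mu-M)_{+}$, and for $l>0$ let $\zeta_{l}(s)=\int_{0}^{s}\min\{\xi_{+}/l,1\}\,d\xi$. We test (\ref{sub}) with $\zeta_{l}'(\mu-M)\varphi$. In the diffusion term containing $\nabla\varphi$ we integrate by parts once more, using $\int_{M}^{\mu}\kappa(s)\zeta_{l}'(s-M)\,ds\leq C(w+w^{2})$. We obtain
\begin{equation}\label{west}
\begin{split}
\sup_{t>-(3/4)^{2}}\int_{B_{3/4}}\zeta_{l}(w)&+\frac1l\int_{Q_{3/4}\cap\{0<w<l\}}\kappa(\mu)|\nabla\mu|^{2}\\
&\leq C\int_{Q_{7/8}}\big(w+w^{2}+r|v|w+\mu|D(v)|^{2}\big)\leq CE,
\end{split}
\end{equation}
because $r\int|v|w\leq C\Lambda W^{1/a'}\leq CE$. Letting $l\to0$ gives $\sup_{t}\int_{B_{3/4}}w\leq CE$. The same computation with the level $0$ in place of $M$ and with $l=M_{0}+2$ gives
\begin{equation}\label{west0}
\int_{Q_{3/4}\cap\{\mu<M_{0}+2\}}|\nabla\mu|^{2}\leq C.
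\end{equation}

By (\ref{west}), the function $w_{l}=\min\{(w-\frac l2)_{+},\frac l2\}$ satisfies $\int_{Q_{3/4}}|\nabla w_{l}|^{2}\leq CE\min\{l,1\}$. We integrate in time the Gagliardo--Nirenberg inequality
\[
\|w_{l}\|_{8/3}^{8/3}\leq C\|w_{l}\|_{1}^{2/3}\|\nabla w_{l}\|_{2}^{2}+C\|w_{l}\|_{1}^{8/3}
\]
on $B_{3/4}$ and find
\[
|Q_{3/4}\cap\{w>l\}|\leq CE^{5/3}\min\{l^{-5/3},l^{-8/3}\}\quad\mbox{for }l\geq E.
\]
Since $\frac53<q<\frac83$, integration over $l>\sqrt E$ yields
\begin{equation}\label{Wdecay}
W(\theta r,M+\sqrt E)\leq C\theta^{-5}E^{4/3}\quad\mbox{for }\theta\leq\tfrac34.
\end{equation}

Let $\tau\in(0,\frac18)$ be a number to be fixed, assume that $E\leq\tau$, and put $Q^{-}=B_{1/2}\times(-\frac14,-\tau)$. Suppose first that
\begin{equation}\label{case1}
\int_{Q^{-}}(M-\mu)_{+}\leq\tau.
\end{equation}
Then $\int_{Q_{1/2}}|\mu-M|^{q}\leq C\tau$. We write (\ref{an}) as
\[
\partial_{t}v-(\nu+M)\Delta v+\nabla p=\divv F,\qquad F=2(\mu-M)D(v)-r\big(G_{n}(v)-G_{n}(\bar v)\big).
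\]
Using $|\mu-M|\leq C|\mu-M|^{1/2}(1+\mu)^{1/2}$, (\ref{G}) and (\ref{cacc}), we get
\[
\|F\|_{L^{a'}(Q_{1/2})}\leq C\tau^{1/(2q)}\sqrt E.
\]
In $Q_{1/2}$ we decompose $v-\bar v=v_{1}+v_{2}$ and $p-[p]_{1}=p_{1}+p_{2}$ as in the appendix. By (\ref{st1}), the $L^{a'}$ norms of $v_{1}$ and $p_{1}$ are at most $C\tau^{1/(2q)}\sqrt E$. By (\ref{st2}), $|v_{2}|\leq C\sqrt E$ in $Q_{1/4}$, and for $\theta<\frac14$
\[
\osc_{Q_{\theta}}v_{2}+\theta\|p_{2}-[p_{2}]_{\theta}\|_{a',\theta}\leq C\theta^{8/13}\sqrt E.
\]
Together with (\ref{cacc}), the bound for $v_{2}$ gives $\|v_{1}\|_{L^{10/3}(Q_{1/4})}\leq C\sqrt E$. By interpolation, $\|v_{1}\|_{L^{a}(Q_{1/4})}\leq C\tau^{c}\sqrt E$ for some $c>0$. Since $r|\bar v|\leq\Lambda(r)$, we conclude that
\[
y(\theta r)+\Lambda(\theta r)\leq C\big(\theta^{8/13}+\theta^{-3}\tau^{c}\big)\sqrt E.
\]
We fix $\theta$, then $\tau$, and then $E_{0}\leq\tau$, so that this estimate and (\ref{Wdecay}) imply (\ref{alt1}).

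Now suppose that (\ref{case1}) fails. In particular $M\geq\tau$. Take $l=\sqrt E$ and
\[
u=\zeta_{l}(\mu-M)-(\mu-M)+\tfrac l2.
\]
Then $u=0$ where $\mu\geq M+l$, and $(M-\mu)_{+}\leq u\leq(M-\mu)_{+}+\frac l2$. Let $\tilde\kappa=\kappa(\min\{\mu,M_{0}+2\})$. By the chain rule, $\partial_{t}u-\divv(\tilde\kappa\nabla u)$ is an integrable function and
\[
\partial_{t}u-\divv(\tilde\kappa\nabla u)\geq-f_{+}-\zeta_{l}''(\mu-M)\kappa(\mu)|\nabla\mu|^{2}-r|v||\nabla u|.
\]
By (\ref{sub}), (\ref{cacc}), (\ref{west}) and (\ref{west0}), the right-hand side has norm at most $C\sqrt E$ in $L^{1}(Q_{3/4})$.

Choose $t_{1}\in(-\frac14,-\tau)$ with $\int_{B_{1/2}}u(t_{1})\geq\tau$. Let $h$ solve $\partial_{t}h=\divv(\tilde\kappa\nabla h)$ in $B_{3/4}\times(t_{1},0)$, with zero lateral values and $h(t_{1})=u(t_{1})$. Testing the inequality for $h-u$ with approximations of $\mathbf{1}_{\{h>u\}}$, we get
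\[
\int_{B_{3/4}}(h-u)_{+}(t)\leq C\sqrt E\quad\mbox{for }t>t_{1}.
\]
Put $\vartheta=\frac12\sqrt\tau$. By property (P1) in the appendix, $h\geq\gamma$ in $Q_{\vartheta}$, where $\gamma\in(0,\tau]$ depends only on $\tau$ and the bounds for $\tilde\kappa$. Hence, in $Q_{\vartheta}$,
\[
(\mu-M+\gamma)_{+}=w+\big(\gamma-(M-\mu)_{+}\big)_{+}\leq w+\min\{1,(h-u)_{+}+\tfrac l2\}.
\]
It follows that $W(\vartheta r,M-\gamma)\leq C\sqrt E$. Directly from the definitions, $y(\vartheta r)^{2}+\Lambda(\vartheta r)^{2}\leq CE$. This proves (\ref{alt2}).
\end{proof}

The level cannot become negative, so (\ref{alt2}) can occur only a bounded number of times. This leads to the regularity criterion.

\begin{lem}\label{epsreg}
For each $M_{0}>0$ there exist $E_{1},\alpha>0$ with the following property. If $E(z_{0},r,M)\leq E_{1}$ for some $M\in[0,M_{0}]$, then
\begin{equation}\label{regular}
\|(v,\nabla v,k,\mu)\|_{C^{\alpha}}+\|\ep\|_{L^{\infty}}\leq C
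\end{equation}
in $Q_{r/64}(z_{0})$, where $C$ may depend on $r$ but not on $n$.
\end{lem}

\begin{proof}
For $z\in Q_{r/2}(z_{0})$ we have $E(z,r/2,M)\leq CE_{1}$. Starting from there, we apply Lemma~\ref{step} repeatedly. Fix an integer $N>(M_{0}+1)/\gamma$. Let $E_{2}$ be the result of applying the map $s\mapsto C_{1}\sqrt s$ to $CE_{1}$ exactly $N$ times. We take $E_{1}$ so small that $E_{2}\leq E_{0}$ and $2(N+1)\sqrt{E_{2}}\leq1$.

As long as at most $N$ steps of type (\ref{alt2}) have been made, all values of $E$ are at most $E_{2}$. Each run of consecutive steps of type (\ref{alt1}) raises the level by at most $2\sqrt{E_{2}}$. So the total increase is at most one, and Lemma~\ref{step} remains applicable. After an $N$-th step of type (\ref{alt2}) the level would be at most $M_{0}+1-N\gamma<0$, which is impossible. Hence the iteration never stops, and it contains fewer than $N$ such steps.

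Among the first $j$ steps there is therefore a run of type (\ref{alt1}) of length at least $j/N-1$. At its end $E\leq4^{1-j/N}$. Afterwards $E$ either decreases or, fewer than $N$ times, is replaced by at most $C_{1}\sqrt E$. Thus $E\leq Ce^{-cj}$ after $j$ steps. Together with (\ref{cacc}) this gives, for some $\alpha>0$,
\begin{equation}\label{morrey}
y(z,\rho)^{2}+\rho^{-3}\int_{Q_{\rho}(z)}|\nabla v|^{2}\leq C\rho^{2\alpha}\quad\mbox{for }z\in Q_{r/2}(z_{0}),\ \rho\leq r/4.
\end{equation}
By Campanato's criterion, $v$ is bounded in $C^{\alpha}(Q_{r/2}(z_{0}))$. Since $W$ tends to zero along the iteration, $\mu\leq M_{0}+1$ at the Lebesgue points of this cylinder. So $L$ is uniformly parabolic there, with bounded coefficients.

In each of the next five steps we halve the cylinder and, if necessary, decrease $\alpha$. We use (\ref{e1}), (\ref{morrey}) and property (P3) from the appendix. First, $Lk\leq C|\nabla v|^{2}$, so $k$ is bounded. Second, it follows that $L\ep\leq C|\nabla v|^{2}$, so $\ep$ is bounded. Third, $|Lk|\leq C(1+|\nabla v|^{2})$, so $k$ is bounded in $C^{\alpha}$.

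Fourth, we estimate the oscillation of $\mu$ in $Q_{\rho}(z)$ for small $\rho$. If $k(z)\leq\rho^{\alpha/4}$, then $\mu\leq Ck\leq C\rho^{\alpha/4}$ in $Q_{\rho}(z)$. Otherwise $k\geq\frac12\rho^{\alpha/4}$ in $Q_{\sqrt\rho}(z)$, and there $|L\ep|\leq C|\nabla v|^{2}+C\rho^{-\alpha/4}$. Then (P3) gives
\[
\osc_{Q_{\rho}(z)}\ep\leq C\rho^{\alpha/2}\rho^{-\alpha/4}.
\]
The function $k^{2}/\ep$ is Lipschitz on the convex cone $\{\ep\geq\om_{\min}^{T}k>0\}$. So in both cases $\osc_{Q_{\rho}(z)}\mu\leq C\rho^{\alpha/4}$.

Fifth, Lemma~\ref{schauder} from the appendix, with $b=\nu+\mu$ and $G=G_{n}(v)$, bounds $\nabla v$ in a H\"older norm.
\end{proof}

\begin{rem}
The estimate (\ref{regular}) uses no lower bound for $k$, and it does not provide one. Such a bound will be carried from the initial time through the regular set. For this we need information on every time slice of that set.
\end{rem}

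Let $\Reg$ be the set of points of $\Om\times[0,\infty)$ having a neighbourhood in which (\ref{regular}) holds for all large $n$, with $\alpha$ and $C$ independent of $n$. Let $\Sigma$ be its complement. Then $\Sigma$ is closed, and $\Om\times[0,T^{*})\subset\Reg$ by Lemma~\ref{trunc}.

\begin{lem}\label{size}
The set $\Sigma$ has property (i) of Theorem~\ref{main}.
\end{lem}

We first prove the inequalities (\ref{ia}) and (\ref{ib}), which hold where the scaled dissipation is small. Outside a set of dimension three the dissipation decays like a power, and they can be iterated pointwise. On a fixed time slice there is no rate of decay, and we integrate them with respect to the centre instead.

\begin{proof}
Fix $\delta\in(0,\frac1{39}]$ and set
\begin{gather*}
e=|\nabla v|^{2}+\mu|D(v)|^{2}+|v|^{a}+|f|+(1+\mu)^{-\delta}|\nabla\mu|^{2},\\
d(r)=r^{-3}\int_{Q_{r}}e,\qquad X(r)=(1+\mu)_{r}.
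\end{gather*}
We abbreviate $d=d(r)$, and likewise $y,\Lambda,U,X$. Note that $1\leq X\leq U$, and that $\Lambda\leq Cd^{1/4}$ if $d\leq1$. We claim that there are $\sigma\in(0,\frac14)$ and $d_{0}\in(0,1)$ such that $d\leq d_{0}$ implies
\begin{gather}
y(\sigma r)\leq\tfrac12y+C(Ud)^{1/2},\label{ia}\\
\|1+\mu-X\|_{q,\sigma r}\leq Cd^{1/4}\min\{U^{1+\delta/2},\,U+X^{2}\}.\label{ib}
\end{gather}

We rescale to $Q_{1}$. Let $\psi\geq0$ be a standard mollifier supported in $B_{\sigma}$. We have $\partial_{t}v+\nabla p=\divv\Pi$, where $\Pi=2(\nu+\mu)D(v)-r(G_{n}(v)-G_{n}(\bar v))$ and
\[
P:=\|\Pi\|_{L^{a'}(Q_{1})}\leq C(Ud)^{1/2}+C\Lambda y.
\]
The function $p-[p]_{1}$ is the sum of a Calder\'on--Zygmund transform of $\Pi\mathbf{1}_{B_{1}}$ and a function harmonic in $B_{1}$. Since $2-2/a'=8/13$, this gives
\[
\sigma\|p-[p]_{\sigma}\|_{a',\sigma}\leq C\sigma^{8/13}y+C_{\sigma}P.
\]
By the equation, the oscillation of $c(t)=\int v\psi$ on $(-\sigma^{2},0)$ obeys the same bound. The Gagliardo--Nirenberg inequality and (\ref{cacc}) give
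\[
\|v-c(t)\|_{10/3,\sigma}\leq C_{\sigma}(U^{1/2}y)^{2/5}d^{3/10}\leq\tfrac18y+C_{\sigma}(Ud)^{1/2}.
\]
Choosing first $\sigma$ and then $d_{0}$, we obtain (\ref{ia}).

To prove (\ref{ib}), put $u=1+\mu$ and $V=\|u\|_{2+\delta,1}^{1+\delta/2}\geq X$. We have $\partial_{t}u=f+\divv(\kappa(\mu)\nabla u-ruv)$. By H\"older's inequality and $39\delta\leq1$,
\begin{gather*}
\int_{Q_{1}}\big(|f|+u|\nabla u|+r|v|u\big)\leq Cd^{1/4}V,\\
\|\nabla u\|_{39/20,1}\leq Cd^{1/2}\|u^{\delta/2}\|_{78,1}\leq Cd^{1/2}V.
\end{gather*}
The first estimate, the equation and Poincar\'e's inequality imply that, for $t>-\frac14$,
\[
\Big|\int u\psi-X\Big|\leq Cd^{1/4}V,\qquad\int_{B_{1/2}}u\leq CV.
\]
We apply the inequality $\|\tilde u\|_{q}\leq C\|\tilde u\|_{1}^{1/4}\|\nabla\tilde u\|_{39/20}^{3/4}$ to $\tilde u=u-\int u\psi$ on $B_{1/2}$. Since $\frac34q=\frac{39}{20}$, integration in time gives $\|u-X\|_{q,\sigma}\leq Cd^{1/4}V$. Clearly $V\leq U^{1+\delta/2}$. Interpolation between $L^{1}$ and $L^{q}$ gives
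\[
V\leq X^{(3-5\delta)/16}U^{13(1+\delta)/16}\leq X^{3/16}U^{5/6}\leq U+X^{2}.
\]
This proves (\ref{ib}).

Now we let $n\to\infty$. By Lemma~\ref{energy} we may assume that, for each $\delta=1/m$ with an integer $m\geq39$, the functions $e_{n}$ converge weakly-$*$ to a Radon measure $\mathfrak{n}$ depending on $\delta$. For the rest of the proof, $\Lambda,U,X,W$ are computed for the limits $v,\mu$, and
\[
y(z,r)=\limsup_{n\to\infty}y_{n}(z,r),\qquad d(z,r)=r^{-3}\mathfrak{n}\big(\overline{B_{r}(x)}\times[t-2r^{2},t)\big).
\]
The functions $|v_{n}|^{a}$, $|p_{n}|^{a'}$ and $\mu_{n}^{q}$ are uniformly integrable. Hence, for fixed $r$, the quantities $y_{n},\Lambda_{n},U_{n},X_{n},W_{n}$ are equicontinuous under time shifts of $z$. This has two consequences.

First, (\ref{ia}), (\ref{ib}) and $\Lambda\leq Cd^{1/4}$ hold for the limit quantities whenever $d<d_{0}$. To see this, apply them at $(x,t-\tau)$, let $n\to\infty$, and then let $\tau\to0^{+}$. Second, if $\limsup_{n}E_{n}(z,r,M)<E_{1}$ with $M\leq M_{0}$, then Lemma~\ref{epsreg} applies at $(x,t+\tau)$ for small $\tau>0$, and so $z\in\Reg$. We use the latter fact with the radius $\sigma r$ and the level $M=X(r)-1$. In view of (\ref{ib}), $z\in\Reg$ provided that along some sequence $r\to0$
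\begin{equation}\label{crit}
U(r)\ \mbox{is bounded},\qquad d(r)\to0,\qquad y(\sigma r)\to0.
\end{equation}

By Vitali's covering lemma, outside a set of $(3+8\delta)$-dimensional Hausdorff measure zero we have $d(z,r)\leq C_{z}r^{8\delta}$ for small $r$. Also $U(r)\leq Cr^{-2}$ by Lemma~\ref{energy}. At such a point (\ref{ib}) gives
\[
U(\sigma r)\leq X(r)+Cd(r)^{1/4}U(r)^{1+\delta/2}\leq(1+Cr^{\delta})U(r).
\]
Thus $U(\sigma^{j})$ is bounded, and $y(\sigma^{j})\to0$ by (\ref{ia}). So (\ref{crit}) holds. Letting $\delta\to0$, we see that $\Sigma$ has dimension at most three.

Finally, fix $t\in(0,T)$ and $\delta=\frac1{39}$. An index $j$ will denote the value at the centre $(x,t)$ and the radius $\sigma^{j}$. By Vitali's lemma, for all $\lambda,\tau>0$,
\[
|\{x:\limsup_{j}d_{j}>\lambda\}|\leq C\lambda^{-1}\mathfrak{n}\big(\Om\times[t-\tau,t)\big).
\]
The right-hand side tends to zero with $\tau$, so $d_{j}\to0$ for almost every $x$. By Egorov's theorem it suffices to consider a set $K\subset\Om$ on which the convergence is uniform. For large $j$, (\ref{ib}) gives $U_{j+1}\leq\frac14U_{j}+CX_{j}^{2}$ on $K$, and hence
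\[
U_{j+1}^{1/2}\leq\tfrac12U_{j}^{1/2}+CX_{j}.
\]
By Fubini's theorem and (\ref{e1}), $\int_{\Om}X_{j}\,dx\leq C$. So $\int_{K}U_{j}^{1/2}dx$ is bounded, and then (\ref{ia}) gives $\int_{K}y_{j}\,dx\to0$. Choose a subsequence along which $y_{j+1}\to0$ almost everywhere in $K$. By Fatou's lemma, along this subsequence $\liminf U_{j}<\infty$ almost everywhere in $K$. Thus (\ref{crit}) holds for almost every $x\in K$, and $|\Sigma_{t}|=0$.
\end{proof}

By (\ref{regular}), the functions $v_{n},\nabla v_{n},k_{n},\mu_{n}$ converge locally uniformly in $\Reg$.

\begin{lem}\label{pos}
The limit $k$ is positive in $\Reg$.
\end{lem}

The idea is that the term $-\beta\om^{2}$ in (\ref{R}) provides an upper barrier for $\om$ which needs no initial bound. It limits the sink $\ep$ to the size $k\ln(1/k)$, which is too weak to violate the strong maximum principle.

\begin{proof}
Let $Z=\{z\in\Reg:k(z)=0\}$. We first show that
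\begin{equation}\label{smp}
z\in Z\quad\Longrightarrow\quad\overline{Q_{\rho}(z)}\subset Z\ \mbox{ for some }\rho>0.
\end{equation}
Choose $\rho_{0}$ such that (\ref{regular}) holds near $\overline{Q_{4\rho_{0}}(z)}$ for large $n$, and consider the approximate solutions. Let $z'=(x',t')\in Q_{\rho_{0}}(z)$, let $\tau>0$ be small, and put
\[
\Theta(t)=\Theta_{0}+\frac{1}{\beta(t-t'+\tau)}\quad\mbox{for }t>t'-\tau.
\]
Here $\Theta_{0}>0$ is independent of $n$ and $\beta\Theta_{0}^{2}\geq c_{*}S^{2}$ in $Q_{4\rho_{0}}(z)$. Where $\om>\Theta$ we have $g\leq0$, because $\beta\leq1$ and $c_{*}\geq c_{\mu}$. There we also have $R\leq\beta(\Theta_{0}^{2}-\Theta^{2})\leq\Theta'$ by (\ref{R}). Since
\[
L(\ep-\Theta k)=g(\ep-\Theta k)+(R-\Theta')k,
\]
the function $u=(\ep-\Theta k)_{+}$ satisfies $Lu\leq0$. It vanishes for $t$ close to $t'-\tau$, because $\om$ is bounded for fixed $n$, and we extend it by zero to earlier times. Moreover $u\leq\ep\leq C$.

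We use the usual exponential weight, as in \cite{Ar}. Let $\varphi(x)$ be a cut-off function equal to one in $B_{\rho_{0}}(x')$ and supported in $B_{2\rho_{0}}(x')$. For $\lambda\geq1$ the integral $I=\int u^{2}\varphi^{2}e^{-2\lambda|x-x'|}$ satisfies $I'\leq C\lambda^{2}I+Ce^{-2\lambda\rho_{0}}$. Hence
\[
\int_{B_{\rho_{0}/2}(x')}u^{2}(t)\leq Ce^{C\lambda^{2}\tau-\lambda\rho_{0}}\quad\mbox{for }t\leq t'.
\]
Taking $\lambda=\rho_{0}/(2C\tau)$ and using (P2), we get $u(z')\leq Ce^{-c/\tau}$. Therefore
\[
\ep\leq C_{2}\tau^{-1}\big(k+e^{-c/\tau}\big)\quad\mbox{in }Q_{\rho_{0}}(z)
\]
for all small $\tau$, with $c$ and $C_{2}$ independent of $n$ and $\tau$.

Since $Lk\geq-\ep$, the function $e^{C_{2}t/\tau}(k+e^{-c/\tau})$ is a positive supersolution. Choose $\rho\leq\rho_{0}/2$ with $C_{2}\rho^{2}\leq c/2$. For each compact $K\subset Q_{\rho}(z)$ the weak Harnack inequality in (P2) gives
\[
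\int_{K}k_{n}\leq C_{K}e^{c/(2\tau)}\big(k_{n}(z)+e^{-c/\tau}\big).
\]
We let $n\to\infty$ and then $\tau\to0$. As $k(z)=0$, we obtain (\ref{smp}).

By (\ref{smp}), $Z_{t}$ is both open and closed in $\Reg_{t}$. By Lemma~\ref{size}, $\Sigma$ has four dimensional parabolic measure zero, so $\mathcal{H}^{2}(\Sigma_{t})=0$ for almost every $t$. A closed set of this size does not disconnect $\Om$. Hence, for almost every $t$,
\begin{equation}\label{dich}
Z_{t}=\emptyset\quad\mbox{or}\quad Z_{t}=\Reg_{t}.
\end{equation}
Suppose that $Z\neq\emptyset$, and let $t_{1}=\inf\{t:Z_{t}\neq\emptyset\}\geq T^{*}$. Then $Z_{t_{1}}=\emptyset$ by (\ref{smp}), while $\Reg_{t_{1}}\neq\emptyset$ by Lemma~\ref{size}. By continuity, $Z_{t}\neq\Reg_{t}$ for all $t$ in some interval $(t_{1},t_{2})$. By the definition of $t_{1}$ and (\ref{smp}), $Z_{t}\neq\emptyset$ for all $t$ in a subinterval. This contradicts (\ref{dich}).
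\end{proof}

We can now complete the proof of Theorem~\ref{main}. Part (i) is Lemma~\ref{size}. On a compact subset of $\Reg$ and for large $n$, Lemma~\ref{pos} and (\ref{regular}) show that $k_{n}$ and $\mu_{n}=c_{\mu}k_{n}^{2}/\ep_{n}$ are bounded away from zero. Hence $\ep_{n}$ converges locally uniformly in $\Reg$ to the locally H\"older continuous function $\ep=c_{\mu}k^{2}/\mu$, and $\ep\geq\omt k$. The right-hand sides in (\ref{bn}) converge locally uniformly to those of (\ref{b}) and (\ref{c}). By the Caccioppoli inequality, $\nabla k_{n}$ and $\nabla\ep_{n}$ are locally bounded in $L^{2}$. Passing to the limit, we obtain (ii). For $t<T^{*}$ the limit is the strong solution, by Lemma~\ref{trunc}.

The integrability stated in (iii) follows from Lemma~\ref{energy} and Fatou's lemma. The fluxes $\mu_{n}D(v_{n})$ and $\kappa(\mu_{n})\nabla k_{n}$ are bounded in reflexive Lebesgue spaces. Their weak limits are identified in $\Reg$, and $\Sigma$ is a null set. So (\ref{a}) holds in $\Om\times(0,\infty)$.

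Along a subsequence, $2(\nu+\mu_{n})|D(v_{n})|^{2}$ and $\mu_{n}S_{n}^{2}-\ep_{n}$ converge weakly-$*$ to Radon measures. In $\Reg$ these measures have the densities $(\nu+\mu)S^{2}$ and $\mu S^{2}-\ep$. Let $\mathfrak{e}$ and $\mathfrak{m}$ be their restrictions to $\Sigma$. Then $\mathfrak{e}\geq0$ and $\mathfrak{m}\leq\mathfrak{e}$. We pass to the limit in the equation for $k_{n}$ and in the local energy equality for $v_{n}$. In the latter we use (\ref{G}), the strong convergence of $v_{n}$ in $L^{a}$ with $a>3$, and the weak convergence of $p_{n}$ and $\mu_{n}D(v_{n})$ in $L^{a'}$. This gives the two identities in (iii) and proves the theorem. \qed

\section{Appendix}

\noindent\textbf{The strong solution.} By a strong solution we mean one with $Y=(v,k,\ep)\in L^{\infty}(0,T;H^{3})\cap L^{2}(0,T;H^{4})$ and $k,\ep$ bounded away from zero, for all $T<T^{*}$. Its construction is standard (compare \cite{KK}, \cite{Mat}), and we recall it.

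Choose a compact subset of $(0,\infty)^{2}$ which contains the range of $(k_{0},\ep_{0})$ in its interior. In the coefficients and sources, replace $k$ and $\ep$ by smooth, bounded and uniformly positive truncations which are the identity on this set. The map $\xi\mapsto c_{1}(|\xi|)|\xi|^{2}$ is of class $C^{2}$. So the $H^{2}$ norms of the sources are bounded by a function of $\|Y\|_{H^{3}}$. For multi-indices $|j|\leq3$ we have
\[
\|[\partial^{j},\mu]\nabla Y\|_{2}\leq C\|\mu\|_{H^{3}}\|Y\|_{H^{3}}.
\]
Hence the Fourier--Galerkin approximations satisfy
\[
\frac{d}{dt}\|Y\|_{H^{3}}^{2}+c\|\nabla Y\|_{H^{3}}^{2}\leq\Phi(\|Y\|_{H^{3}})
\]
with a continuous function $\Phi$. This yields a local solution with $\partial_{t}Y\in L^{\infty}H^{1}$. In particular $Y$ and $\nabla Y$ are H\"older continuous, and the truncations are inactive for a short time. Since $\nabla Y$ is bounded, uniqueness follows from the $L^{2}$ estimate for the difference of two solutions.

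\medskip
\noindent\textbf{Scalar equations.} Let $Lu=\partial_{t}u+v\cdot\nabla u-\divv(\kappa\nabla u)$, where $v$ is bounded and $\kappa$ is measurable and lies between two positive constants. We use the following facts from \cite{Ar}, \cite{Tr}. The constants depend only on these bounds and on the sets involved.
\begin{enumerate}
\item[(P1)] The Dirichlet Green function of $L$ in a ball has a Gaussian upper bound. It is bounded below by a positive constant when both points lie in a compact subset of the ball and the time difference lies in a compact subset of $(0,\infty)$.
\item[(P2)] Let $\rho\leq s\leq1$. A nonnegative subsolution in $Q_{s}$ satisfies $\sup_{Q_{s/2}}u\leq C\|u\|_{1,s}$. A solution satisfies $\osc_{Q_{\rho}}u\leq C(\rho/s)^{\alpha_{0}}\osc_{Q_{s}}u$ with some $\alpha_{0}>0$. A nonnegative supersolution in $Q_{s}(z)$ which is continuous up to $z$ satisfies $\int_{K}u\leq C_{K}u(z)$ for each compact $K\subset Q_{s}(z)$.
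\end{enumerate}
Suppose that $F$ is bounded, vanishes outside $Q_{s}$, and satisfies $\int_{Q_{\rho}(z)}|F|\leq K_{0}\rho^{3+\alpha_{1}}$ for all $z$ and $\rho$, where $\alpha_{1}>0$. By (P1) and a dyadic decomposition, the solution of $Lh=F$ in $Q_{\rho}$ with zero parabolic boundary values satisfies $|h|\leq CK_{0}\rho^{\alpha_{1}}$. Subtracting $h$, applying (P2) and iterating the oscillation estimate, we get the following for some $\alpha>0$.
\begin{enumerate}
\item[(P3)] If $u\geq0$ and $Lu\leq F$ in $Q_{s}$, then $\sup_{Q_{s/2}}u\leq C(\|u\|_{1,s}+K_{0})$. If $Lu=F$ in $Q_{s}$, then $\osc_{Q_{\rho}}u\leq C(\rho/s)^{\alpha}(\sup_{Q_{s}}|u|+K_{0})$.
\end{enumerate}
These estimates do not involve $\sup|F|$. In Lemma~\ref{epsreg} they are applied to the right-hand sides in (\ref{bn}) and to their positive parts, which are bounded for fixed $n$.

\medskip
\noindent\textbf{The Stokes system.} Let $v,p,F\in L^{a'}(Q_{1/2})$ satisfy
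\[
\partial_{t}v-b_{0}\Delta v+\nabla p=\divv F,\qquad\divv v=0,
\]
where the constant $b_{0}$ lies in a fixed compact subset of $(0,\infty)$. Let $(v_{1},p_{1})$ solve the same system in $\rr^{3}\times(-\frac14,0)$, with $F\mathbf{1}_{Q_{1/2}}$ in place of $F$ and zero initial value. Then $v_{1}$ is the convolution of $F\mathbf{1}_{Q_{1/2}}$ with $\nabla\Gamma$, where the Oseen tensor $\Gamma$ satisfies (see \cite{Sol})
\begin{equation}\label{oseen}
|\partial_{t}^{i}\nabla^{j}\Gamma(x,t)|\leq C(|x|+\sqrt t)^{-3-j-2i}\quad\mbox{for }t>0.
\end{equation}
The inequalities of Young and Calder\'on--Zygmund give
\begin{equation}\label{st1}
\|v_{1}\|_{L^{a'}}+\|p_{1}\|_{L^{a'}}\leq C\|F\|_{L^{a'}(Q_{1/2})}.
\end{equation}
If $F\in L^{2}$, the energy estimate also gives $\|\nabla v_{1}\|_{L^{2}}\leq C\|F\|_{L^{2}}$.

The pair $(v_{2},p_{2})=(v-v_{1},p-p_{1})$ solves the homogeneous system in $Q_{1/2}$. So $p_{2}$ is harmonic in $x$, and $v_{2}+\int_{-1/4}^{t}\nabla p_{2}$ solves the heat equation. Interior estimates and H\"older's inequality in time give, for $\theta\leq\frac14$,
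\begin{equation}\label{st2}
\|(v_{2},\nabla v_{2})\|_{C^{8/13}(Q_{1/4})}+\theta^{5/13}\|p_{2}-[p_{2}]_{\theta}\|_{a',\theta}\leq C\|(v_{2},p_{2})\|_{L^{a'}(Q_{1/2})}.
\end{equation}
Finally, we prove the Schauder type estimate used in Lemma~\ref{epsreg}.

\begin{lem}\label{schauder}
Let $v,\nabla v\in L^{2}(Q_{1})$ and $p\in L^{a'}(Q_{1})$ satisfy
\[
\partial_{t}v-2\divv(bD(v))+\nabla p=-\divv G,\qquad\divv v=0,
\]
where $b\geq\nu$ and $b,G\in C^{\alpha}(Q_{1})$ with $0<\alpha\leq\frac{8}{13}$. Then $\nabla v$ is bounded in $C^{\alpha}(Q_{1/2})$ in terms of these norms.
\end{lem}

\begin{proof}
Fix $z\in Q_{1/2}$. We use the above decomposition in $Q_{1/2}(z)$, with $b_{0}=b(z)$ and $F=2(b-b(z))D(v)-G+G(z)$. All cylinders below are centred at $z$. We have
\[
\|F\|_{2,s}\leq Cs^{\alpha}(1+\|\nabla v\|_{2,s}).
\]
For dyadic $\rho\leq\frac14$ we split $F$ into its restrictions to $Q_{2\rho}$ and to the dyadic shells $Q_{s}\setminus Q_{s/2}$, $4\rho\leq s\leq\frac12$. To the first part we apply the energy estimate.

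By (\ref{oseen}), the contribution of a shell to $\nabla v_{1}$ is bounded in $Q_{\rho}$ by $C\|F\|_{2,s}$. Its oscillation there is at most $C(\rho/s)\|F\|_{2,s}$. For the part of the shell which is earlier than $Q_{\rho}$, this follows from the bounds for the derivatives of the kernel. The remaining part has measure at most $C\rho^{2}s^{3}$, and the Cauchy--Schwarz inequality suffices. With (\ref{st2}) we obtain
\begin{gather*}
\|\nabla v\|_{2,\rho}\leq C+C\sum_{s}s^{\alpha}(1+\|\nabla v\|_{2,s}),\\
\|\nabla v-(\nabla v)_{\rho}\|_{2,\rho}\leq C\rho^{8/13}+C\sum_{s}\frac\rho s\,s^{\alpha}(1+\|\nabla v\|_{2,s}),
\end{gather*}
where the sums run over dyadic $s\in[2\rho,\frac12]$. We start from $\|\nabla v\|_{2,\rho}\leq C\rho^{-5/2}$. Each use of the first inequality either shows that $\|\nabla v\|_{2,\rho}$ is bounded or improves the exponent by at least $\alpha/2$. So it is bounded after finitely many steps. The second inequality and Campanato's criterion then complete the proof.
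\end{proof}

\end{document}
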